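# Wigner Crystals on a One-Dimensional Lattice: Order at Every Rational Filling and No Coexistence with the Liquid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider spinless electrons on a lattice ring with a screened Coulomb repulsion, or a more general strictly convex repulsion $v$. It has been argued that this system crystallizes through a first-order quantum phase transition. We prove that, at every filling and coupling, a liquid ground state is unique and cannot coexist with a Wigner crystal. The derivative of the energy with respect to the coupling is continuous at every irrational filling. At filling $p/q$ it can jump only between two crystals, and by at most $v(1)/2p$. We also prove that a crystal forms at every rational filling once the coupling exceeds $8/[v(q-1)-2v(q)+v(q+1)]$. Finally, we show that the level crossing used in the earlier argument depends on the chosen partition of the Hilbert space and does not locate a transition.

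---

In a Wigner crystal [1], repulsion locks electrons into a periodic pattern. On a one-dimensional lattice without hopping, this pattern is known for convex repulsions at every filling [2–4]. With hopping, one expects a Luttinger liquid that crystallizes at rational filling through a Kosterlitz–Thouless transition [5,6].

Apart from the integrable nearest-neighbor chain [7], the rigorous results known to us concern weak or strong coupling. The liquid has been constructed at weak coupling [8]. Crystalline order has been obtained from reflection positivity, which requires half filling [9,10], and from expansions around finite-range classical models, without explicit thresholds [11,12]. None of these results determines the order of the transition.

Ostilli and Presilla [13] reached a different conclusion for the screened Coulomb potential. They split the Hilbert space into configurations of low and high potential energy. They then read the crossing of the two restricted ground-state energies as a first-order transition from a normal phase to the crystal. At filling $3/10$ and a screening length of ten lattice constants, they placed it at a coupling between $0.84$ and $5.4$.

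Here we prove that the liquid and the crystal never coexist. We also give an explicit coupling above which the crystal exists, and we identify the step at which the argument of Ref. [13] fails. All proofs are in the Supplemental Material.

The closest earlier mathematics is Sheffield's theory of classical random surfaces [14]. For nearest-neighbor convex interactions, it gives uniqueness of the phase of a given slope in two dimensions, and in any dimension at irrational slope (see also [15]). Lammers and Tassy extended the strict convexity of the surface tension to infinite range [16]. From Ref. [14] we take the ideas of comparing two independent copies and of labeling ordered phases by a height offset. Our surfaces have continuous time and nonplanar interactions of infinite range, and our proofs rest on discrete forms of the Prékopa–Leindler inequality [17,18].

We use the model of Ref. [13]. On a ring of $N$ sites, $N_p$ spinless electrons have the Hamiltonian

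$$H=K+gV,\qquad K=-\sum_x\big(c_x^\dagger c_{x+1}+c_{x+1}^\dagger c_x\big),\qquad V=\sum_{\{x,y\}}v(d_{xy})\,n_xn_y,\tag{1}$$

where $d_{xy}$ is the distance along the ring. For even $N_p$ we reverse the sign of one bond, which changes energies by $O(1)$. Every allowed hop then has matrix element $-1$, so the ground state $\psi$ is unique and positive. Its energy is $E$. We assume

$$v>0,\qquad \sum_r r\,v(r)<\infty,\qquad J_r\equiv v(r-1)-2v(r)+v(r+1)>0\quad(r\ge2).\tag{2}$$

This covers $v(r)=e^{-r/R}/r$ for every screening length $R$, and the dipolar potential $1/r^3$.

Fix a sequence of rings with $N_p/N\to\varrho\in(0,1)$. A rational filling is written $\varrho=p/q$ in lowest terms. The energy per particle $\epsilon(g)=\lim E/N_p$ is concave in $g$. A *limit state at $g$* is a weak limit $\mu$ of the distributions $\psi^2$ of the occupation numbers, taken with couplings $g_N\to g$. By letting $g_N$ approach $g$ from either side, we obtain the states that would coexist at a first-order transition.

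Let $Q_\ell=n_1+\dots+n_\ell$, and let $\sigma_\mu(\ell)$ be its standard deviation. We call $\mu$ a *crystal* if $\sigma_\mu$ is bounded and a *liquid* otherwise. The Fermi sea is a liquid, since its variance grows as $\ln\ell$. A crystal breaks translation invariance, with a density wave of wave number $2\pi\varrho$ [19].

For a function $F$ of finitely many occupation numbers, let $\|F\|$ be the largest change that one hop can produce in the sum of all translates of $F$.

**Theorem 1.** *Let $\mu_1$ and $\mu_2$ be limit states at the same $g>0$, along the same sequence of rings.*

*(a) For every $\ell$, $|\sigma_{\mu_1}(\ell)-\sigma_{\mu_2}(\ell)|\le1$.*

*(b) If $\mu_1\ne\mu_2$, both are crystals.*

*(c) If $\varrho$ is irrational, then $\mu_1=\mu_2$. If $\varrho=p/q$, then $|\mu_1(F)-\mu_2(F)|\le\|F\|/2q$ for every $F$.*

**Corollary.** *At irrational filling, $\epsilon$ is continuously differentiable on $(0,\infty)$. At filling $p/q$,*

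$$0\le\epsilon'(g^-)-\epsilon'(g^+)\le\frac{v(1)}{2p},\tag{3}$$

*and a nonzero jump requires the limit states on both sides to be crystals.*

Thus no coupling has a liquid as one limit state and a crystal as another. Part (a) also shows that liquids approaching a crystal keep crystal-sized charge fluctuations over a length that diverges.

The proof compares two independent imaginary-time histories. Given their sum, their difference is a discrete surface whose weight is convex and even. An entropy estimate couples this surface to its mirror image, up to a bounded error. If the surface fluctuates strongly, that error is invisible and the two states agree. If it does not, both states are crystals.

We next show that crystals do occur.

**Theorem 2.** *Let $N_p/N=p/q$ with $N\ge4q$, and suppose that $z\equiv8/(gJ_q)<1$. Then, for $1\le j\le N/q$,*

$$\big\langle\,|Q_{jq}-jp|\,\big\rangle\le\frac{4z}{(1-z)^2}.\tag{4}$$

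*Along such rings, every limit state at $g>8/J_q$ is a crystal.*

The proof is a Peierls argument. In place of reflection positivity, it uses an inequality that averages all translates of a defect pattern. It needs only $J_r\ge0$. For the half-filled nearest-neighbor chain it gives $gv(1)>8$, where the exact threshold is $2$ [7]. Table I evaluates the bound for the screened Coulomb potential. As $R\to\infty$, it tends to the finite value $4q(q^2-1)$.

**Table I.** Couplings above which Theorem 2 guarantees a crystal, for $R=10$, rounded up. As in Ref. [13], $r_s=g/4\varrho$.

| $\varrho$ | $J_q$ | $g$ | $r_s$ |
|---|---|---|---|
| $1/2$ | $0.3330$ | $24.1$ | $12.1$ |
| $1/3$ | $0.08307$ | $96.4$ | $72.3$ |
| $3/10$ | $0.001860$ | $4303$ | $3586$ |

The last row is far above the upper bound of Ref. [13], but that bound concerns a different quantity. Let $\epsilon_{\rm cond}$ and $\epsilon_{\rm norm}$ be the ground-state energies per particle of $H$ restricted to $V\le\omega N_p$ and to $V>\omega N_p$, respectively, understood as lower limits.

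**Proposition 3.** *For $g>0$,*

$$\omega>\epsilon'(g^-)\ \Rightarrow\ \epsilon_{\rm cond}=\epsilon<\epsilon_{\rm norm},\qquad\quad \omega<\epsilon'(g^+)\ \Rightarrow\ \epsilon_{\rm norm}=\epsilon<\epsilon_{\rm cond}.\tag{5}$$

The two curves therefore exchange order where $\epsilon'$ passes through $\omega$, whether or not $\epsilon$ is singular there. Reference [13] assumes that the crossing is the same for all $\omega$ between the minimum of $V/N_p$ and its classical mean $\varrho\sum_rv(r)$. This assumption is false. Concavity and the Fermi-sea trial state give, for all $g>0$,

$$\epsilon'(g^-)\le\frac{\epsilon(g)-\epsilon(0)}g\le\varrho\sum_rv(r)\left[1-\frac{\sin^2(\pi\varrho r)}{(\pi\varrho r)^2}\right]<\varrho\sum_rv(r).\tag{6}$$

For $\omega$ close to the classical mean, the curves thus have no crossing at any $g>0$. These are the partitions from which the upper bound $5.4$ was derived.

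Two questions remain open. First, we do not exclude a jump between two different crystals at rational filling. This includes the borderline case in which liquids converge to a crystal at the very coupling where such a jump occurs. Second, we prove neither a lower bound matching $8/J_q$ nor the Kosterlitz–Thouless form of the singularity.

---

# Supplemental Material

Constants $C$ depend only on $v$ and $g$ unless stated otherwise. The symbol $o(1)$ refers to $N\to\infty$ with all windows and boxes fixed.

## Heights and ground-state trajectories

Encode a configuration by integers $h_x$, defined up to a constant, with $h_x-h_{x-1}=n_x$ and $h_{x+N}=h_x+N_p$. A hop across the bond $(x,x+1)$ changes $h_x$ by $\pm1$. Put $\tilde h_x=h_x-xN_p/N$. Two summations by parts give

$$V=\text{const}+\frac12\sum_{\{x,y\}:\,d_{xy}\ge2}J_{d_{xy}}\,(\tilde h_x-\tilde h_y)^2.\tag{S1}$$

The nearest-neighbor terms are absorbed in the constant, because $\sum_x(n_x-N_p/N)^2$ is fixed. At the largest distance $d=\lfloor N/2\rfloor$, $J_d$ stands for $v(d-1)-v(d)$, doubled if $N$ is even.

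Since $v(d)=\sum_{r>d}(r-d)J_r$, we have $\sum_r r^3J_r<\infty$, with tails that are small uniformly in $N$. Since $v$ decreases, one hop changes $V$ by at most $v(1)$.

Consider the Markov chain that performs each allowed hop $n\to n'$ at rate $\psi(n')/\psi(n)$. Its stationary law is $\psi^2$, and its total jump rate is $gV-E$. Relative to Lebesgue measure on the hop times, a stationary trajectory on $[0,T]$ has weight

$$\psi(n(0))\,\psi(n(T))\,\exp\Big[ET-g\int_0^TV\,dt\Big].\tag{S2}$$

Let $A$ and $A'$ be operators that each perform one specified hop, so their norms are at most $1$. Equation (S2) has three consequences.

1. The mean number of hops across a bond per unit time is $\langle A+A^\dagger\rangle\le1$.
2. The joint density of two specified hops, a time $t$ apart, is $\langle\psi|A'e^{-t(H-E)}A|\psi\rangle\le1$.
3. The signed number $Y$ of hops across $W$ given bonds during a time $t$ satisfies $\mathbb EY^2\le Wt$.

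For the third, the one-hop term of $\mathbb EY^2$ is at most $Wt$. The two-hop term is an integral of $\langle\psi|Ie^{-t'(H-E)}I|\psi\rangle$ with $I=\sum(A-A^\dagger)$. This is nonpositive because $I^\dagger=-I$.

## Two copies and their difference

Take two independent stationary trajectories $h^1,h^2$ on the same ring, with couplings $g_1,g_2\to g$. Put

$$s=h^1+h^2,\qquad u=h^1-h^2,\qquad \delta=|g_1-g|+|g_2-g|.$$

Cut each time line at the jumps of $s$, and call the pieces *segments*. The function $u$ is constant on each segment. Two segments are *adjacent* if they are consecutive on one line, or if they overlap in time on neighboring lines.

Given $s$, a function $u$ on the segments comes from a pair of trajectories exactly when $u\equiv s\pmod2$ and $u$ differs by at most $1$ on adjacent segments. We call such functions *admissible*. By (S1), $g\int[V(n^1)+V(n^2)]\,dt$ is a function of $s$ plus

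$$\mathcal E(u)=\frac g4\int dt\sum_{\{x,y\}:\,d_{xy}\ge2}J_{d_{xy}}(u_x-u_y)^2.\tag{S3}$$

Declare finitely many segments free, and prescribe values $\xi$ on the others. Let $\gamma^\xi$ be the law proportional to $e^{-\mathcal E}$ on the admissible extensions of $\xi$, and let $Z(\xi)$ be its normalization. Only finitely many terms of (S3) are retained, and the next lemma holds for any choice of them. The model is invariant under $u\to-u$ and $u\to u+2$.

For $u,u'$ with the parity of $s$, define

$$w=\frac{u-u'}2,\qquad u^\pm=\frac{u+u'}2\pm(w\bmod2).$$

Thus $u^\pm$ are the upper and lower roundings of the midpoint to the parity of $s$. Define $\xi^\pm$ from $\xi,\xi'$ in the same way.

**Lemma 1.** *(i) If $\xi\le\xi'$, then $\gamma^{\xi'}$ stochastically dominates $\gamma^\xi$.*

*(ii) For any $\xi,\xi'$ with admissible extensions, there is a coupling of $u\sim\gamma^\xi$ and $u'\sim\gamma^{\xi'}$ such that*

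$$\mathbb E\,\mathcal D(w)\le\ln\frac{Z(\xi^+)Z(\xi^-)}{Z(\xi)Z(\xi')},\qquad \mathcal D(w)=2g\int dt\sum_{\{x,y\}}J_{d_{xy}}\mathbf 1\{|w_x-w_y|\ge2\},\tag{S4}$$

*where $\mathcal D$ runs over the same terms as $\mathcal E$.*

*Proof.* (i) Pointwise maxima and minima preserve admissibility, and $\mathcal E(u\vee u')+\mathcal E(u\wedge u')\le\mathcal E(u)+\mathcal E(u')$. Holley's inequality [20] applies.

(ii) For two given segments, let $b,b',b^\pm$ be the increments of $u,u',u^\pm$, and let $k$ be the increment of $w$. Then $b^++b^-=b+b'$, $|b-b'|=2|k|$ and $|b^+-b^-|=2(k\bmod2)$. Hence $b^\pm$ lie between $b$ and $b'$, so $u^\pm$ are admissible. Also

$$b^2+b'^2-(b^+)^2-(b^-)^2=2\,[k^2-(k\bmod2)]\ge8\cdot\mathbf 1\{|k|\ge2\}.$$

It follows that $\mathcal E(u)+\mathcal E(u')\ge\mathcal E(u^+)+\mathcal E(u^-)+\mathcal D(w)$.

Let $S$ denote Shannon entropy. Gozlan, Roberto, Samson and Tetali [18] proved that finitely supported integer random variables $X,X'$, coupled through their quantiles, satisfy

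$$S\big(\lceil(X+X')/2\rceil\big)+S\big(\lfloor(X+X')/2\rfloor\big)\ge S(X)+S(X').$$

Order the free segments, and at each step couple the two conditional laws through their quantiles. The chain rule and the fact that conditioning lowers entropy give $S(u^+)+S(u^-)\ge S(u)+S(u')$.

Finally, $\ln Z(\xi)=S(u)-\mathbb E\mathcal E(u)$, and likewise for $\xi'$, whereas the Gibbs variational principle gives $\ln Z(\xi^\pm)\ge S(u^\pm)-\mathbb E\mathcal E(u^\pm)$. Combining these relations proves (S4). ∎

The *largest atom* of a discrete random variable is the largest probability of a single value.

**Lemma 2.** *The value of $u$ on one segment under $\gamma^\xi$, and $Q_\ell$ in the ground state, have log-concave laws. Each has standard deviation at most $C/a$, where $a$ is its largest atom and $C$ is universal.*

*Proof.* For the first variable, apply (S4) to boundary values that differ only on that segment, and use $\mathcal D\ge0$.

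For $Q_\ell$, take $g_1=g_2=g$ on the time interval $[-T,T]$, with the end factors $\psi$ in (S2) replaced by $1$. Given $s$, the weight of $u$ is then exactly $e^{-\mathcal E}$. Suppose that $Q_\ell^1+Q_\ell^2=2j$ at time $0$. Prescribe $u$ only at the points $(0,0)$ and $(\ell,0)$. By (S4) and symmetry,

$$Z(0,2)^2=Z(0,2)Z(0,-2)\le Z(0,0)^2.$$

Integrating over $s$ gives $P(Q_\ell=j+1)P(Q_\ell=j-1)\le P(Q_\ell=j)^2$. As $T\to\infty$, the law at time $0$ tends to $\psi^2$, under which the support of $Q_\ell$ is an interval.

A log-concave law falls below $a/e$ within $\lceil e/a\rceil$ steps of its mode, since its total mass is $1$. It then decays at least geometrically on that scale. This gives the bound on the standard deviation. ∎

The bound for $Q_\ell$ passes to limit states.

## The mirror coupling

For a space-time box $\Lambda$, declare free the segments contained in its interior. Retain the terms of (S3) that involve a point of $\Lambda$. Write $\gamma_\Lambda$ and $Z_\Lambda(u)$ for the resulting law and normalization, with boundary values taken from $u$.

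By (S2), the true conditional law of the free segments has density $e^{O(\delta|\Lambda|)}$ relative to $\gamma_\Lambda$. Resampling with $\gamma_\Lambda$ therefore preserves the law of $(s,u)$ up to $o(1)$ in total variation. Put $B_W=[-W,W]^2$.

**Lemma 3.** *Fix $W$, and place an $L\times L$ box $\Lambda\supset B_W$ uniformly at random. Given $s$, $u$ and $\Lambda$, one can draw $u'$ and $u''$, each with law $\gamma_\Lambda$, so that $w=(u'+u'')/2$ has the following properties with probability tending to one as $N\to\infty$ and then $L\to\infty$:*

*(i) $w$ takes at most two consecutive values on $[-W,W]\times\{0\}$;*

*(ii) $\max w-\min w\le4$ on $B_W$.*

*Proof.* The function $\chi=s\bmod2$ is admissible. We first show that

$$\mathbb E\ln\frac{Z_\Lambda(\chi)}{Z_\Lambda(u)}\le CL+o(1).\tag{S5}$$

Tile the ring times $[0,T]$ with $M=\lfloor N/L\rfloor\,T/L$ boxes, leaving a strip narrower than $L$. Let $\xi$ be the restriction of $u$ to the segments that are free in no box, with the additive constants fixed at the origin.

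Since $|u_x-u_y|\le d_{xy}$ and $\sum r^3J_r<\infty$, the terms joining a box to its exterior total at most $CL$. Hence, given $s$ on $[0,T]$,

$$\ln P(\xi\,|\,s)=\sum_\Lambda\ln Z_\Lambda(u)-\ln\mathcal Z(s)+O(ML+LT+\delta NT)+O_N(1)$$

for every admissible $u$ extending $\xi$. Here $\mathcal Z(s)$ does not depend on $\xi$. The last term comes from the end factors in (S2) and does not depend on $T$.

The same formula holds for $\chi$, whose restriction has probability at most $1$. Subtracting, we find that $\sum_\Lambda\ln[Z_\Lambda(\chi)/Z_\Lambda(u)]$ is at most $-\ln P(\xi|s)$ plus the errors.

The mean of $-\ln P(\xi|s)$ is the entropy of $\xi$ given $s$. The segments carrying $\xi$ form a connected graph, and along each edge of a spanning tree $u$ has at most two possible increments. The entropy is thus at most $\ln2$ times the mean number of these segments. By consequence 1 of (S2), this number is $O(ML+LT+N)$. Divide by $M$, use stationarity, and let $T\to\infty$. The result is (S5), with remainder $O(L^3/N+\delta L^2)$.

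Now apply Lemma 1(ii) to the boundary values $u$ and $-u$. Their rounded midpoints are $\pm\chi$. Call the two samples $u'$ and $-u''$. By symmetry, $u''$ has law $\gamma_\Lambda$, and (S5) gives

$$\mathbb E\,\mathcal D(w)\le CL+o(1).$$

The box has area $L^2$, and every $J_r$ is positive. Fix $W'\ge W$ and $|t|\le W$, and average over the position of the box. We obtain

$$P\big(|w_x(t)-w_y(t)|\ge2\text{ for some }|x|,|y|\le W'\big)\le C_{W'}/L+o(1).\tag{S6}$$

Neighboring sites need no estimate, since they always satisfy $|w_x-w_y|\le1$. This proves (i).

For (ii), let $\bar w(t)$ be the average of $w_x(t)$ over $|x|\le W'$. Consequence 3 of (S2) gives

$$P\big(|\bar w(t)-\bar w(0)|>1\big)\le CW/W'+o(1).$$

Call $t\in[-W,W]$ *bad* if $|w_x(t)-\bar w(0)|>2$ for some $|x|\le W$. By the last bound and (S6), each $t$ is bad with probability at most $\beta=CW/W'+C_{W'}/L+o(1)$.

Badness can change only when $s$ jumps in $B_W$. By consequences 1 and 2 of (S2), these jump times and $\pm W$ are at least $\kappa$ apart, except with probability $C_W\kappa$. A bad time therefore exists with probability at most $C_W\kappa+2W\beta/\kappa$. Let $N\to\infty$, $L\to\infty$, $W'\to\infty$ and $\kappa\to0$, in this order. ∎

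Define

$$h'=\frac{s+u'}2,\qquad h''=\frac{s-u''}2,\qquad\text{so that}\qquad h'-h''=w.\tag{S7}$$

Up to $o(1)$, these have the laws of $h^1$ and $h^2$. They coincide with $h^1$ and $h^2$ outside $\Lambda$.

On the event (i) with $W\ge\ell$, their particle numbers in $[1,\ell]$ differ by at most one. Both numbers are bounded by $\ell$, so we may pass to the limit. **This proves Theorem 1(a).**

## Proof that distinct limit states are crystals

**Lemma 4.** *Fix a segment $o$. Let $F\in[0,1]$ be a nondecreasing function of the differences $u_i-u_o$, and let $a^\xi$ be the largest atom of $u_o$ under $\gamma^\xi$. If $\xi'\le\xi\le\xi'+8$, then*

$$|\gamma^\xi(F)-\gamma^{\xi'}(F)|\le4\,(a^\xi+a^{\xi'}).$$

*Proof.* The claim is trivial if $o$ is not free. Otherwise, let $X,X'$ be the values of $u_o$ under the two laws. Let $f(j),f'(j)$ be the corresponding conditional means of $F$ given $u_o=j$.

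Apply Lemma 1(i) after subtracting the value at $o$. It gives

$$f(j)\ge f'(j')\ \text{ if }j\le j',\qquad f(j)\le f'(j')\ \text{ if }j\ge j'+8.$$

It also gives $X'\preceq X\preceq X'+8$ in the stochastic order. Both variables have steps of size $2$, so

$$P(X\ge j)\le P(X'\ge j)+4a^{\xi'},\qquad P(X'+8\ge j)\le P(X\ge j)+4a^\xi.$$

By shifting quantiles, the first inequality yields a coupling with $X\le X'$ except with probability $4a^{\xi'}$. The second yields a coupling with $X\ge X'+8$ except with probability $4a^\xi$. Therefore $-4a^{\xi'}\le\mathbb Ef(X)-\mathbb Ef'(X')\le4a^\xi$. ∎

Suppose that $\mu_1\ne\mu_2$. Events of the form $\{Q_x\ge b_x\text{ for }1\le x\le r\}$ determine a translation-invariant law. Choose one whose two probabilities differ by $8\alpha>0$.

Let $F(u)$ be its indicator for $h^1=(s+u)/2$ at time $0$. Then $F(-u)$ is its indicator for $h^2$. For fixed $s$, $F$ satisfies the hypothesis of Lemma 4, with $o$ the segment of the origin.

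*Step 1: atoms stay large.* Write $a_\Lambda(x)$ for the largest atom of $u_x(0)$ under $\gamma_\Lambda$. Fix $B=B_\ell$ with $\ell\ge r$, and use Lemma 3 with $W=\ell+\ell'$. On the event (ii), there is an integer $c$ such that

$$-u''+2c\le u'\le-u''+2c+8\qquad\text{on }B_W.$$

Deleting the couplings of range above $\ell'$ changes $\gamma_B$ by at most $C\ell^2\sum_{d>\ell'}d^2J_d$ in total variation. The truncated law depends only on segments meeting $B_W$. Lemma 4 therefore applies, up to this error, to the boundary values $u'$ and $-u''+2c$.

Take expectations, and let $N$, $L$ and $\ell'$ tend to infinity in this order. We obtain $\liminf_N\mathbb E\,a_B(0)\ge\alpha$.

Any fixed box $\Lambda$ lies in a translate of $B_\ell$ centered at $(x,0)$, once $\ell$ is large. The law for the larger box is a mixture of the laws $\gamma_\Lambda$, and the largest atom is a convex function of the law. Hence

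$$\mathbb E\,a_\Lambda(x)\ge\alpha-o(1)\qquad\text{for every }\Lambda\text{ and }x.\tag{S8}$$

*Step 2: the difference is concentrated.* Use Lemma 3 with an arbitrary $W$. Condition on $s$, on $\Lambda$ and on the boundary values. Let $m(x)$ be the conditional mean of $u'_x(0)$.

Since $u'$ and $u''$ have the same conditional law, $m(x)-m(y)$ is the conditional mean of $w_x(0)-w_y(0)$. This increment is always bounded by $2W$. By (i), with probability tending to one, $|m(x)-m(y)|\le2$ for all $|x|,|y|\le W$.

Suppose in addition that $a_\Lambda(x)$ and $a_\Lambda(y)$ are both at least $\alpha/2$. Lemma 2 and Chebyshev's inequality then give $|u'_x(0)-u'_y(0)|\le C_\alpha$ with conditional probability at least $1/2$. Here $C_\alpha$ depends only on $\alpha$.

By (S8), the mean fraction of sites with $a_\Lambda(x)\ge\alpha/2$ is at least $\alpha/2-o(1)$. By Jensen's inequality, the mean fraction of pairs of such sites is at least $\alpha^2/4-o(1)$. In the limit,

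$$\frac1{(2W+1)^2}\sum_{|x|,|y|\le W}(\mu_1\otimes\mu_2)\Big(\big|Q^1_{|x-y|}-Q^2_{|x-y|}\big|\le C_\alpha\Big)\ge\frac{\alpha^2}8.\tag{S9}$$

*Step 3: the variance is bounded.* Write $\sigma=\sigma_{\mu_1}$. By independence and Lemma 2, each term of (S9) is at most $C'_\alpha/\sigma(|x-y|)$. Since $W$ is arbitrary, there is a constant $D$ such that $\mathcal A=\{\ell:\sigma(\ell)\le D\}$ has positive upper density.

Stationarity gives $|\sigma(\ell)-\sigma(\ell')|\le\sigma(|\ell-\ell'|)\le\sigma(\ell)+\sigma(\ell')$. If $\sigma$ were unbounded, we could choose arbitrarily many $\ell_1<\ell_2<\cdots$ with $\sigma(\ell_j-\ell_i)>2D$ for $i<j$. The sets $\mathcal A+\ell_i$ would then be disjoint, which contradicts positive upper density.

So $\mu_1$ is a crystal, and by part (a) so is $\mu_2$. **This proves Theorem 1(b).**

## Proof of the bound on the jump

By part (b), we may assume that both states are crystals. Let $\tau$ be the unit shift. Bounded variance implies $n_1-\varrho=G\circ\tau-G$ for a square-integrable function $G$ [19]. Indeed, one may take for $-G$ a weak limit point of the Cesàro means of $Q_\ell-\varrho\ell$.

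Normalize $h_0=0$. By Birkhoff's theorem, the limits

$$\theta(n)=\lim_{W\to\infty}\frac1W\sum_{x=1}^W(h_x-\varrho x),\qquad \bar F(n)=\lim_{W\to\infty}\frac1W\sum_{x=1}^WF(\tau^xn)$$

exist almost surely. They satisfy $\theta(\tau n)\equiv\theta(n)+\varrho\pmod1$ and $\bar F(\tau n)=\bar F(n)$.

In Lemma 3, let $N\to\infty$ along a subsequence, keeping only the heights at time $0$. We obtain $(n^1,n^2)\sim\mu_1\otimes\mu_2$, together with the modified heights $h',h''$ of (S7). Their increments have laws $\mu_1$ and $\mu_2$, and they differ from $h^1,h^2$ at finitely many sites. Such changes do not affect limits of spatial averages.

Consequently, as $W\to\infty$, the following hold in probability, uniformly in $L$:

- The average of $h'-h''$ over $[1,W]$ approaches $\theta(n^1)-\theta(n^2)$.
- The averages of $F$ over $[1,W]$ in the two modified configurations approach $\bar F(n^1)$ and $\bar F(n^2)$.

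For each $W$, take $L$ large. With high probability, $h'-h''=c+\mathbf 1_U$ on the window, for an integer $c$ and a set $U$. Then $\min(|U|,W-|U|)/W$ is close to the distance from $\theta(n^1)-\theta(n^2)$ to the nearest integer.

On the window, $h'$ can be turned into $h''+c$ by $|U|$ hops. To do so, lower the sites of $U$ one at a time, always choosing a remaining site with the largest $h_x-x/2$. This choice keeps all increments in $\{0,1\}$. In the same way, $h''+c+1$ can be turned into $h'$ by $W-|U|$ hops. Each hop changes the window sum of $F$ by at most $\|F\|$, apart from boundedly many hops near the ends. Hence, almost surely,

$$|\bar F(n^1)-\bar F(n^2)|\le\|F\|\ \mathrm{dist}\big(\theta(n^1)-\theta(n^2),\,\mathbb Z\big).\tag{S10}$$

The product measure is invariant under $n^2\to\tau^jn^2$. We may therefore replace $\theta(n^2)$ by $\theta(n^2)+j\varrho$ in (S10), for every integer $j$. The infimum of the distance over $j$ is zero for irrational $\varrho$, and at most $1/2q$ for $\varrho=p/q$. Taking expectations **proves Theorem 1(c).**

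For the Corollary, the finite-size energies are concave in $g$, with derivative $\langle V\rangle$. A diagonal argument gives couplings $g_N^\pm\to g$ along which $\langle V\rangle/N_p\to\epsilon'(g^\pm)$. Along a common subsequence they define limit states $\mu_\pm$ with

$$\varrho\,\epsilon'(g^\pm)=\sum_dv(d)\,\mu_\pm(n_0n_d).$$

Apply Theorem 1 to $F=\sum_{d\le r}v(d)n_0n_d$, for which $\|F\|\le v(1)$, and let $r\to\infty$. This gives (3) and the absence of a jump at irrational filling. A concave function that is differentiable everywhere has a continuous derivative. Finally, a nonzero jump implies $\mu_+\ne\mu_-$, so part (b) applies. ∎

## Energy of prescribed defects

In this section and the next, $N_p/N=p/q$. A *window* is a set of $q$ consecutive sites. It has an *excess* if it holds at least $p+1$ particles, and a *deficit* if it holds at most $p-1$.

**Lemma 5.** *Restrict $H$ to the configurations with an excess in each of $k$ given windows and a deficit in each of $k$ others. The lowest eigenvalue $E_*$ of the restriction satisfies $E_*\ge E+kgJ_q$.*

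The proof uses the Donsker–Varadhan cost of a jump process [21]. The coupling is a many-copy version of that of Klartag and Lehec [17].

*Proof.* Consider a stationary process of configurations in which the hop $b$ occurs at rate $r_b$. The rates may depend on additional variables. Define

$$\mathcal C=\mathbb E\Big[\sum_b(r_b\ln r_b-r_b)+gV\Big].$$

Let $\rho_b$ be the ratio of the values of $\psi$ after and before the hop $b$. We have $r_b\ln r_b-r_b\ge r_b\ln\rho_b-\rho_b$ and $\sum_b\rho_b=gV-E$. Stationarity of $\ln\psi$ gives $\mathbb E\sum_br_b\ln\rho_b=0$. Hence $\mathcal C\ge E$.

Let $\varphi$ be a lowest eigenvector of the restriction, positive on one hop-connected set of configurations and zero elsewhere. The same calculation shows that the stationary chain with rates $\varphi(n')/\varphi(n)$ has $\mathcal C=E_*$.

Let $h^1,\dots,h^N$ be the heights of the $N$ translates of this chain, coupled as follows. To each bond and direction attach a Poisson process of unit intensity in the half-plane of times and marks $y>0$. At a point with mark $y$, all chains whose current rate for that hop exceeds $y$ perform it.

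Together with the residue of $\sum_jh^j_0$ modulo $N$, these chains form a finite Markov chain. Give it a stationary law. By irreducibility, each single chain then has its own stationary law. Define

$$\hat h^i_x=\Big\lfloor\frac{i+\sum_jh_x^j}N\Big\rfloor,\qquad i=0,\dots,N-1.$$

These are height functions of $N_p$-particle configurations, and $\sum_i\hat h^i_x=\sum_jh^j_x$.

When $m$ chains raise $h_x$, exactly $m$ of the $\hat h^i_x$ rise by one. They are the first $m$ in an order determined by the current residue of $\sum_jh^j_x$. The $m$th in this order therefore rises at the $m$th largest of the original rates. The same holds for lowering. So the new rates are a permutation of the old ones, and the total rate contribution to $\mathcal C$ is unchanged.

For fixed $x,y$, the differences $\hat h^i_y-\hat h^i_x$ take at most two consecutive values. They thus minimize the sum of squares among integers with the given sum. No term of (S1), summed over copies, increases.

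Moreover, every window has an excess in at least $k$ of the original copies and a deficit in at least $k$ others. Moving one particle from an excess to a deficit lowers $\sum_j(Q^j-p)^2$ by at least $2$, where $Q^j$ is the particle number of the window in copy $j$. This can be done $k$ times for each of the $N$ windows. By (S1), the total potential energy falls by at least $NkJ_q$.

Each of the $N$ new processes costs at least $E$. Therefore $NE_*\ge NE+NkgJ_q$. ∎

## Proof that $gJ_q>8$ implies a crystal

For the ground-state chain, put $\phi_j(t)=h_{jq}(t)-jp$. This is periodic in $j$. Extend it to be constant on each strip $|x-j|<1/2$. A *contour* is a boundary component of a set $\{\phi\ge c\}$, with $c$ an integer.

The chain returns, in both time directions, to a $q$-periodic configuration, where $\phi$ is constant in $j$. No two hops are simultaneous. Hence all contours are simple closed curves.

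A contour alternates between two kinds of pieces. A horizontal piece has unit length and marks a specified hop. A vertical piece marks a window with an excess or a deficit. Orient the contour with $\{\phi\ge c\}$ on its left. Excess and deficit pieces then run in opposite time directions, so at every time they are equal in number.

Fix a possible contour $\Gamma$ with $m$ horizontal pieces and total vertical length $|\Gamma|$. By (S2), its expected density with respect to its hop times is at most

$$\langle\psi|A_m\,e^{-t_{m-1}(H_{m-1}-E)}A_{m-1}\cdots e^{-t_1(H_1-E)}A_1|\psi\rangle\le e^{-gJ_q|\Gamma|/2}.\tag{S11}$$

Here the $A_i$ are its hops in chronological order, and the $t_i$ are the gaps between them. The operator $H_i$ is $H$ restricted by the excesses and deficits that $\Gamma$ prescribes during the $i$th gap, and its exponential is extended by zero. The inequality follows from Lemma 5, since $2k$ vertical pieces raise the energy by at least $kgJ_q$.

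We now count the contours through the point $(i+\tfrac12,0)$. Follow such a contour, starting forward in time. It is determined by the type of its first vertical piece and by $m$ steps. Each step consists of a time displacement and a move to the left or right. By (S11), the expected number of these contours with $m$ horizontal pieces is at most

$$2\Big(2\int_{-\infty}^\infty e^{-gJ_q|t|/2}\,dt\Big)^m=2z^m.$$

The difference $Q_{jq}-jp=\phi_j(0)-\phi_0(0)$ is the total signed number of contour crossings of $[0,j]\times\{0\}$. A contour through $(i+\frac12,0)$ with fewer than $\min(i+1,j-i)$ horizontal pieces stays between the lines $0$ and $j$. Its crossings therefore cancel. Hence

$$\big\langle|Q_{jq}-jp|\big\rangle\le\sum_{i=0}^{j-1}\ \sum_{m\ge\min(i+1,\,j-i)}2z^m\le\frac{4z}{(1-z)^2},$$

which is (4).

By Markov's inequality, the largest atom of $Q_{jq}$ is bounded below uniformly in $j$ and $N$. Lemma 2 then bounds its variance. Every other $Q_\ell$ differs from some $Q_{jq}$ by at most $q$. **This proves Theorem 2.**

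## Restricted ground-state energies

Let $\epsilon'(g^-)<\omega'<\omega$. Every normalized vector supported on $V\ge\omega'N_p$ has energy at least $E(g-\lambda)+\lambda\omega'N_p$, for $\lambda>0$. For small $\lambda$ and large $N$, this exceeds $E(g)+cN_p$ with $c>0$. Thus $\epsilon_{\rm norm}>\epsilon$.

Choose Lipschitz functions $f_1,f_2$ of $V/N_p$ with $f_1^2+f_2^2=1$. Let $f_1$ vanish above $\omega$, and let $f_2$ vanish below $\omega'$. The eigenvalue equation gives

$$\sum_{i=1,2}\langle f_i\psi|(H-E)|f_i\psi\rangle=\frac12\sum_{n\to n'}\psi(n)\psi(n')\sum_{i=1,2}[f_i(n)-f_i(n')]^2,$$

where the sum runs over all allowed hops. One hop changes $V/N_p$ by $O(1/N)$, and $|\langle K\rangle|\le N$. So the right side is $O(1/N)$.

Both terms on the left are nonnegative, and the second is at least $cN_p\|f_2\psi\|^2$. Hence $\|f_1\psi\|\to1$, and the normalized vector $f_1\psi$ has energy $E+O(1/N)$. It is supported on $V\le\omega N_p$, so $\epsilon_{\rm cond}=\epsilon$.

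For $\omega<\epsilon'(g^+)$, repeat the argument with $g+\lambda$ and with the inequalities on $V$ reversed. **This proves Proposition 3.**
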